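# The Szegő projection of a $C^2$ strongly pseudoconvex domain is a Calderón–Zygmund operator, and sharp theorems for its commutators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D=\{\rho<0\}\subset\mathbb C^n$, $n\ge2$, be a bounded domain with a strictly plurisubharmonic defining function $\rho$ of class $C^2$. Put $X=bD$ and $Q=2n$, and let $d$ be the nonisotropic distance on $X$. Let $\sigma$ be surface measure, and let $\lambda=(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}|_X$ be the Leray–Levi measure.

The Hardy space $H^2$ is the closure in $L^2(X)$ of the functions holomorphic in $D$ and continuous on $\overline D$. If $\omega$ is a positive continuous multiple of $\sigma$, then $S_\omega$ denotes the orthogonal projection of $L^2(\omega)$ onto $H^2$. Throughout, $1<p<\infty$, $m_p=\max\{1,1/(p-1)\}$, and $\|b\|_*$ is the BMO seminorm.

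### Previous results

The commutator theorems for the ball and for smooth domains are due to Coifman–Rochberg–Weiss [CRW] and Krantz–Li [KL]. In low regularity the best results I know are these.

* Lanzani and Stein [LS] proved that $S_\omega$ is bounded on $L^p$. Wagner and Wick [WW] proved that $S_\sigma$ is bounded on $L^p(u)$ for $u\in A_p$. These arguments bypass the Szegő kernel, for which no estimates were available on $C^2$ domains.
* Stockdale and Wagner [SW] proved weak type $(1,1)$ for $C^3$ boundaries.
* Duong, Lanzani, Li and Wick state the bounds
$$\|S_\omega\|_{L^p(u)}\lesssim[u]_{A_p}^{3m_p},\qquad \|[b,S_\omega]\|_{L^p(u)}\lesssim [u]_{A_p}^{4m_p}\|b\|_* \tag{1.1}$$
in [DLLW1] and [DLLW2, Theorem 1.1]. They remark that $3$ and $4$ can be lowered to $2+\delta$ and $3+\delta$, but not to $2$ and $3$. They prove the necessity of BMO (of VMO, for compactness) under the extra hypothesis that $[b,\mathcal C_\epsilon](I-S_\omega)$ is also bounded (compact), where $\mathcal C_\epsilon$ is a Cauchy integral.

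### New results

**Theorem A.** *Let $\mu=\sigma$ or $\mu=\lambda$. Then $S_\mu$ is a Calderón–Zygmund operator. Off the diagonal it has a Hermitian kernel $K_\mu$ such that, for every $0<\beta<1/2$ and $d(x,x')\le d(x,y)/2$,*
$$|K_\mu(x,y)|\lesssim \frac1{d(x,y)^{Q}},\qquad |K_\mu(x,y)-K_\mu(x',y)|\lesssim \frac{d(x,x')^\beta}{d(x,y)^{Q+\beta}}.$$
*Moreover $K_\lambda(x,y)=g_0(y,x)^{-n}+o(d(x,y)^{-Q})$ uniformly as $d(x,y)\to0$, where $g_0$ is the Levi polynomial.*

The next theorem removes the extra hypothesis of [DLLW2] and allows two weights.

**Theorem B.** *Let $\omega$ be any positive continuous multiple of $\sigma$. Let $b:X\to\mathbb C$ be measurable, let $u,v\in A_p$, and put $\nu=(u/v)^{1/p}$.*

1. *$[b,S_\omega]:L^p(u)\to L^p(v)$ is bounded if and only if $b\in L^1$ and $\|b\|_{\mathrm{BMO}_\nu}:=\sup_B\nu(B)^{-1}\int_B|b-b_B|\,d\omega$ is finite. The two norms are comparable.*
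2. *$\|b\|_*\lesssim [u]_{A_p}^{1/p}\|[b,S_\omega]\|_{L^p(u)}$, with a constant independent of $u$.*
3. *$[b,S_\omega]$ is compact on $L^p(u)$ if and only if $b\in\mathrm{VMO}$.*

Here $[b,S_\omega]$ is initially defined on the dense class of bounded $f$ with $bf$ bounded. For $b\in L^2$ this is equivalent to testing on Hölder functions, by bounded pointwise approximation.

A *modulus* is a nondecreasing concave function $\theta$ on $[0,\infty)$ with $\theta(0+)=0$. It is *Dini* if $\int_0^1\theta(t)\,dt/t<\infty$.

**Theorem C.** *Let $\omega=\Lambda\sigma$ or $\omega=\Lambda\lambda$, where $\Lambda>0$ is Dini continuous (for example $\Lambda=1$). On every $C^2$ domain as above, $S_\omega$ is of weak type $(1,1)$, and*
$$\|S_\omega\|_{L^p(u)}\lesssim[u]_{A_p}^{m_p},\qquad \|[b,S_\omega]\|_{L^p(u)}\lesssim[u]_{A_p}^{2m_p}\|b\|_*.$$
*Both exponents are optimal, already for the ball with $\omega=\sigma$.*

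So minimal smoothness of the boundary costs nothing. A condition on the density, however, is unavoidable.

**Theorem D.** *Let $D$ be the unit ball.*

1. *For every increasing $\Psi:[1,\infty)\to[1,\infty)$ there are a continuous $\Lambda>0$, a smooth $b$, and $u_N\in A_p$ with $\|[b,S_{\Lambda\sigma}]\|_{L^p(u_N)}/\Psi([u_N]_{A_p})\to\infty$.*
2. *If $\Psi$ is a power, $\Lambda$ can be chosen with modulus of continuity $O(1/\log(1/t))$.*
3. *For every modulus $\theta$ that is not Dini, there is $\Lambda>0$ with modulus $O(\theta)$ such that $S_{\Lambda\sigma}$ is not of weak type $(1,1)$.*

In particular, both bounds in (1.1) are false for general continuous densities, whatever the exponent. In [DLLW2] a truncation radius is chosen depending on the weight, while the $L^1\to L^\infty$ norm of the resulting remainder is treated as a constant. No result of [DLLW1] or [DLLW2] is used below.

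The Dini condition is exactly sharp for weak type $(1,1)$. I do not determine whether the exponents of Theorem C persist for non-Dini moduli that are $o(1/\log(1/t))$.

The main idea for Theorem A is that translation along the normal nearly preserves $H^2$ and is nearly symmetric on it. The symmetry comes from one integration by parts along a vector field transverse to the complex tangent space, in the spirit of the vector field method of [BS].

## 2. Preliminaries

Write $a\cdot b=\sum a_jb_j$ and $d_0(x,y)=(|x-y|^2+|\partial\rho(y)\cdot(x-y)|)^{1/2}$. Since $\partial\rho$ is Lipschitz,
$$|\partial\rho(y)\cdot(x-x')|\lesssim d_0(x,x')^2+|x-x'|\,|x'-y|. \tag{2.1}$$
Hence $|d_0(x,y)-d_0(x',y)|\lesssim d_0(x,x')$. So $d(x,x')=\sup_{y\in X}|d_0(x,y)-d_0(x',y)|$ is a metric comparable to $d_0$.

Balls, Lipschitz functions, $A_p$, BMO and the maximal operator $M$ all refer to $d$. We have $|x-y|\lesssim d(x,y)\lesssim|x-y|^{1/2}$, and $\sigma(B(x,r))\approx r^Q$ for $r\le\operatorname{diam}X$ [LS, §2]. The boundary $X$ is connected, since $D$ is pseudoconvex and $n\geq2$.

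Let $\mathbf n=\overline{\partial\rho}/|\partial\rho|^2$, a $C^1$ outward normal field. For $0\le s\le s_0$, with $s_0$ small, put
$$x_s=x-s\,\mathbf n(x),\qquad h_s(x)=h(x_s).$$

Let $\tau^\epsilon_{jk}$ be $C^1$ functions within $\epsilon$ of $\tau^0_{jk}=\partial_j\partial_k\rho$ on $X$. Define
$$\mathcal L_\epsilon(y,z)=\partial\rho(y)\cdot(y-z)-\tfrac12\sum\tau^\epsilon_{jk}(y)(y_j-z_j)(y_k-z_k),$$
$$g_\epsilon=\chi\mathcal L_\epsilon+(1-\chi)|y-z|^2.$$
Here $\chi$ is a smooth cutoff equal to $1$ near the diagonal, and $2\operatorname{Re}\mathcal L_\epsilon\ge-\rho(z)+c|y-z|^2$ on its support. We use the following results of [LS], valid for small $\epsilon>0$.

* **(L1)** $\operatorname{Re}g_\epsilon(y,z)\gtrsim|y-z|^2$ on $X\times\overline D$, and $|g_\epsilon(y,x_s)|\approx d(x,y)^2+s$. This also holds for $\epsilon=0$.
* **(L2)** For $h\in H^2$ and $z\in D$, the Cauchy–Fantappiè formula reads $h(z)=\int J_\epsilon(y,z)g_\epsilon(y,z)^{-n}h(y)\,d\lambda(y)$. The function $J_\epsilon$ and its $z$-derivatives are continuous on $X\times\mathbb C^n$, and $J_\epsilon(y,y)=1$.
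* **(L3)** There is a bounded projection $\mathcal C_\epsilon$ of $L^2(\lambda)$ onto $H^2$ with off-diagonal kernel $J_\epsilon(y,x)g_\epsilon(y,x)^{-n}+O_\epsilon(1)$. The operator $\mathcal C_\epsilon^*-\mathcal C_\epsilon$ is the sum of an operator of norm $O(\epsilon^{1/2})$ and an operator with bounded kernel.
* **(L4)** Every $S_\omega$ is bounded on $L^q$ for $1<q<\infty$.

Unless stated otherwise, $\epsilon$ is fixed and omitted.

**Lemma 2.1.** *For $y\in X$ and $0<s\le s_0$ there are functions $\Phi_{y,s}$, holomorphic near $\overline D$ and continuous in $(y,s)$, with*
$$\|\Phi_{y,s}-(g(y,\cdot)+s)^{-n-1}\|_{C^1(\overline D)}\lesssim1.$$

*Proof.* The form $(\mathcal L+s)^{-n-1}\bar\partial_z\chi$ is $\bar\partial$-closed on a fixed pseudoconvex neighbourhood of $\overline D$. It is uniformly bounded there, as is each of its $z$-derivatives. Subtract from $\chi(\mathcal L+s)^{-n-1}$ the minimal $L^2$ solution of the corresponding $\bar\partial$-equation. Hörmander's estimate and interior regularity give the bound. ∎

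**Lemma 2.2.** *Let $U$ be bounded on $L^2$ with off-diagonal kernel $U(x,y)=O(d(x,y)^{-Q})$. If $\psi$ is Dini continuous, then $[\psi,U]$ is the integral operator with kernel $(\psi(x)-\psi(y))U(x,y)$.*

*Proof.* The integral operator is bounded by Schur's test. The difference $W$ of the two operators does not enlarge supports, and $\|1_BW1_B\|\to0$ uniformly as the radius of $B$ tends to $0$. Covering $X$ by small balls with boundedly overlapping doubles gives $W=0$. ∎

If $\psi$ is Lipschitz, cut this kernel at distance $\delta$. This writes $[\psi,U]$ as an operator dominated by $C\delta M$ plus one with bounded kernel. So $[\psi,U]$ is compact on $L^p(u)$ for $u\in A_p$.

Compact subsets of $L^p(u)$ are uniformly $p$-integrable. Thus every compact operator $T$ on $L^p(u)$ satisfies
$$\sup_x\|1_{B(x,r)}T\|\to0\quad\text{as }r\to0. \tag{2.2}$$

Finally, let $S=S_\omega$, let $C$ be any bounded projection onto $H^2$, and let $C^*$ be its adjoint in $L^2(\omega)$. Then $CS=S$, $SC=C$, $SC^*=S$ and $C^*S=C^*$. Hence, for bounded $\psi$,
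$$[\psi,S]=(I-S)[\psi,C]S+S[\psi,C^*](I-S). \tag{2.3}$$

## 3. Proof of Theorem A

In this section $S=S_\mu$, and inner products are taken in $L^2(\mu)$. The choice of $\mu$ enters the kernel estimates only through the next lemma.

**Lemma 3.1.** *There is a continuous real tangent field $V$ on $X$ which, viewed as a vector in $\mathbb C^n$, satisfies $\partial\rho\cdot V=i$, and for which*
$$\Big|\int V\phi\,d\mu\Big|\lesssim\int|\phi|\,d\mu,\qquad\phi\in C^1(X).$$

*Proof.* For $\mu=\sigma$, take the $C^1$ field $V=i\mathbf n$ and use the divergence theorem.

For $\mu=\lambda$, consider the real forms $\vartheta=-i\partial\rho|_X$ and $\Omega=-i\bar\partial\partial\rho|_X$. The form $\vartheta\wedge\Omega^{n-1}=(2\pi)^n\lambda$ vanishes nowhere. So there is a unique continuous field $V$ with $\vartheta(V)=1$ and $\iota_V\Omega=0$. Then $(V\phi)\,\vartheta\wedge\Omega^{n-1}=d\phi\wedge\Omega^{n-1}$. This has integral zero by Stokes' theorem, after replacing $\rho$ in $\Omega$ by smooth functions converging to it in $C^2$. ∎

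A *cutoff at scale* $r\le\operatorname{diam}X$ is a real $\psi\in C^1(X)$ with $|\psi|\le1$, Lipschitz constant $O(1/r)$, and $|V\psi|\lesssim r^{-2}$. There is one equal to $1$ on $B(z,r)$ and supported in $B(z,Cr)$, namely
$$\psi(x)=\eta(|x-z|^2/r^2)\,\eta(|\partial\rho(z)\cdot(x-z)|/r^2),$$
where $\eta$ is smooth, $0\le\eta\le1$, $\eta=1$ on $[0,1]$, and $\eta=0$ on $[2,\infty)$. The Lipschitz bound follows from (2.1).

**Lemma 3.2.** *Let $h,k\in H^2$, let $\psi$ be a cutoff at scale $r$, and let $0<t\le s_0$.*

*(a) $|h_t|\lesssim Mh$. If $d(x,x')\lesssim\sqrt t$, then $|h_t(x)-h_t(x')|\lesssim d(x,x')\,t^{-1/2}Mh(x)$.*

*(b) If $w\perp H^2$, then $|\langle\psi(h-h_t),w\rangle|\lesssim\frac{\sqrt t}{r}\int Mh\,|w|\,d\mu$.*

*(c) If $t\le r^2$, then $|\langle\psi h_t,k\rangle-\langle\psi h,k_t\rangle|\lesssim\frac{\sqrt t}{r}\int Mh\,Mk\,d\mu$.*

*Proof.* Put $\Delta=d(x,y)+\sqrt s$. We repeatedly use
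$$\int\Delta^{-Q-1}|h(y)|\,d\lambda(y)\lesssim s^{-1/2}Mh(x).$$
The $z$-gradient of $g(y,z)-\partial\rho(y)\cdot(y-z)$ is $O(|y-z|)$. Also $\partial\rho\cdot\mathbf n=1$, $\partial\rho\cdot V=i$ and $\mathbf n\in C^1$. With (2.1), these facts give
$$\partial_s[g(y,x_s)]=1+O(\Delta),\qquad V_x[g(y,x_s)]=-i+O(\Delta), \tag{3.1}$$
$$|g(y,x_s)-g(y,x'_s)|\lesssim d(x,x')\,(\Delta+d(x,x')). \tag{3.2}$$
In particular $g(y,x_s)=g(y,x)+s+O(s\Delta)$.

Let $\Gamma_s(x,y)=J(y,x_s)g(y,x_s)^{-n}$, so that $h_s(x)=\int\Gamma_s(x,y)h(y)\,d\lambda(y)$. From (L1), (3.1) and Lemma 2.1 we obtain
$$\partial_s\Gamma_s=-n\Phi_{y,s}(x)+O(\Delta^{-Q-1}),\qquad V_x\Gamma_s=-i\,\partial_s\Gamma_s+O(\Delta^{-Q-1}). \tag{3.3}$$

(a) Apply (L2) to $h\Phi_{x,s}$ at the point $x_s$. For small $s_0$ we have $|\Phi_{x,s}(x_s)|\gtrsim s^{-n-1}$, $|\Phi_{x,s}(y)|\lesssim\Delta^{-Q-2}$ and $|\Gamma_s|\lesssim s^{-n}$. Hence
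$$|h_s(x)|\lesssim s\int\Delta^{-Q-2}|h|\,d\lambda\lesssim Mh(x).$$
For $d(x,x')\lesssim\sqrt s$, (3.2) gives $|\Gamma_s(x,y)-\Gamma_s(x',y)|\lesssim d(x,x')\Delta^{-Q-1}$, which proves the second assertion. By density, the first assertion also shows that $h_s\to h$ in $L^2$ as $s\to0$.

(b) The function $H_s=-n\int\psi(y)h(y)\Phi_{y,s}\,d\lambda(y)$ belongs to $H^2$. By (3.3) and $|\psi(x)-\psi(y)|\lesssim\Delta/r$,
$$|\psi\,\partial_sh_s-H_s|\lesssim r^{-1}s^{-1/2}Mh.$$
Pair with $w$ and integrate over $0<s<t$.

(c) By (3.3), $Vh_s=-i\partial_sh_s+O(s^{-1/2}Mh)$, and likewise for $k$. Put $\phi_s=h_s\overline{k_{t-s}}\in C^1(X)$ for $0<s<t$. Conjugation and the reversal of $s$ each change a sign, so
$$V\phi_s=-i\,\partial_s\phi_s+O\big((s^{-1/2}+(t-s)^{-1/2})Mh\,Mk\big).$$
Lemma 3.1, applied to $\psi\phi_s$, and part (a) give $|\int\psi V\phi_s\,d\mu|\lesssim r^{-2}\int Mh\,Mk\,d\mu$. Therefore
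$$\Big|\frac{d}{ds}\int\psi\phi_s\,d\mu\Big|\lesssim\big(r^{-2}+s^{-1/2}+(t-s)^{-1/2}\big)\int Mh\,Mk\,d\mu.$$
Integrate over $0<s<t$. ∎

**Lemma 3.3.** *Let $2<q<\infty$ and $\gamma=1-2/q$. If $f\in L^2$ and $\operatorname{dist}(E,\operatorname{supp}f)\ge r$, then*
$$\|MSf\|_{L^q(E)}\lesssim r^{-Q\gamma}\|f\|_{q'}.$$

*Proof.* Let $\psi=\min\{1,\operatorname{dist}(\cdot,\operatorname{supp}f)/r\}$ and $\operatorname{ad}U=[\psi,U]$. By (2.3), Leibniz' rule and induction, $\operatorname{ad}^QS$ is a finite linear combination of products of the operators $S$, $\operatorname{ad}^j\mathcal C$ and $\operatorname{ad}^j\mathcal C^*$, with $j\ge1$. In each product the orders $j$ add up to $Q$.

By Lemma 2.2, a factor of order $j$ has kernel bounded by
$$C\min\{1,d/r\}^jd^{-Q}\le Cr^{-j\gamma}d^{j\gamma-Q}.$$
By the fractional integration theorem, it maps $L^a$ to $L^{\tilde a}$ with norm $O(r^{-j\gamma})$ whenever $1<a<\tilde a<\infty$ and $1/a-1/\tilde a=j\gamma/Q$. Together with (L4), this gives $\|\operatorname{ad}^QS\|_{q'\to q}\lesssim r^{-Q\gamma}$.

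Now $(\operatorname{ad}^QS)f=\psi^QSf$. So $\|Sf\|_{L^q(E')}\lesssim r^{-Q\gamma}\|f\|_{q'}$, where $E'$ is the $r/2$-neighbourhood of $E$. This controls $M(1_{E'}Sf)$.

The function $M(1_{X\setminus E'}Sf)$ has $L^{q'}$ norm $O(\|f\|_{q'})$, and on $E$ it is $O(r^{-Q/q'}\|f\|_{q'})$. Interpolating these two bounds finishes the proof. ∎

**Proposition 3.4.** *There is $c_0>0$ with the following property. Let $R=d(x,y)$ and $0<\delta\le c_0R$. Let $a$ and $f$ be bounded by $\delta^{-Q}$ and supported in $B(x,3\delta)$ and $B(y,3\delta)$ respectively, with $\int a\,d\mu=0$. Then for every $\beta<1/2$,*
$$|\langle Sf,a\rangle|\lesssim(\delta/R)^\beta R^{-Q}.$$

*Proof.* Choose a cutoff $\psi$ at scale $r\approx R$, equal to $1$ on $B(x,r)$ and supported in $B(x,R/2)$. Take $c_0$ so small that $3\delta\le\min\{r,R/4\}$. Put $h=Sf$, $k=Sa$ and $t=c\delta r$, where the constant $c$ ensures $t\le\min\{s_0,r^2\}$.

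Since $\psi a=a$ and $\psi f=0$,
$$\begin{aligned}\langle h,a\rangle={}&\langle h_t,a\rangle+\langle\psi(h-h_t),a-k\rangle\\&+\big(\langle\psi h,k_t\rangle-\langle\psi h_t,k\rangle\big)+\langle h-f,\psi(k-k_t)\rangle.\end{aligned}$$
Both $a-k$ and $h-f$ are orthogonal to $H^2$. Apply Lemma 3.2(a) and $\int a\,d\mu=0$ to the first term, (b) to the second and fourth, and (c) to the third. Since $\delta/\sqrt t\approx\sqrt t/r\approx(\delta/R)^{1/2}$, we get
$$|\langle Sf,a\rangle|\lesssim(\delta/R)^{1/2}\int(|f|+MSf)(|a|+MSa)\,d\mu.$$

On $B(x,R/2)$, estimate the first factor in $L^q$ by Lemma 3.3 and the second in $L^{q'}$ by (L4). On the complement, reverse the roles. The integral is then at most
$$CR^{-Q(1-2/q)}\|f\|_{q'}\|a\|_{q'}\lesssim R^{-Q}(R/\delta)^{2Q/q}.$$
Take $q$ large. ∎

**Construction of the kernel.** For $\delta=2^{-j}$, partition $X$ into sets of diameter at most $\delta$ and measure $\approx\delta^Q$. Let $E_\delta$ be the corresponding conditional expectation. Let $\phi_{x,\delta}$ be the indicator of the cell containing $x$, normalised in $L^1(\mu)$. The operators $E_\delta SE_\delta$ converge strongly to $S$ and have Hermitian kernels
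$$K_\delta(x,y)=\langle S\phi_{y,\delta},\phi_{x,\delta}\rangle=O(\delta^{-Q}).$$

Let $R=d(x,y)$ and $\delta\le c_0R$. Changing one entry at a time, Proposition 3.4 and $S=S^*$ give
$$|K_{\delta/2}(x,y)-K_\delta(x,y)|\lesssim(\delta/R)^\beta R^{-Q}.$$
Hence $K_\delta$ converges locally uniformly off the diagonal to a kernel $K_\mu$ of $S$, and $|K_\mu-K_\delta|\lesssim(\delta/R)^\beta R^{-Q}$. Taking $\delta\approx c_0R$ gives the size estimate.

If $\delta/2<d(x,x')\le\delta\le c_0R/2$, apply Proposition 3.4 to $\phi_{x,\delta}-\phi_{x',\delta}$. This bounds $K_\delta(x,y)-K_\delta(x',y)$ by $C(\delta/R)^\beta R^{-Q}$ and gives the Hölder estimate. For larger $d(x,x')$, the size estimate suffices.

**Asymptotics.** By (L3), $S_\lambda-\mathcal C_\epsilon=S_\lambda(\mathcal C_\epsilon^*-\mathcal C_\epsilon)$ is compact up to an operator of norm $O(\epsilon^{1/2})$. Fix a large $L$, and average the kernels of $S_\lambda$ and $\mathcal C_\epsilon$ over $B(x,R/L)\times B(y,R/L)$. By (2.2), the averages differ by at most $C(R/L)^{-Q}(\epsilon^{1/2}+o(1))$ as $R\to0$.

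On this product set, (2.1) and the continuity of $\tau^0$ give
$$g_\epsilon(y',x')=g_0(y,x)+R^2\big(O(1/L+\epsilon)+o(1)\big).$$
Using the Hölder estimate for $K_\lambda$, we conclude that
$$\limsup_{R\to0}R^Q|K_\lambda(x,y)-g_0(y,x)^{-n}|\lesssim L^{-\beta}+L^Q\epsilon^{1/2}.$$
Let $\epsilon\to0$ and then $L\to\infty$. This proves Theorem A. ∎

## 4. Proof of Theorem B

In Sections 4 and 5 write $\omega=\Lambda\mu$, $P=S_\mu$ and $S=S_\omega$. Integrals, averages $\langle\cdot\rangle_B$ and adjoints now refer to $\omega$. Thus $P^*=\Lambda^{-1}P\Lambda$. Put $A=P^*-P=\Lambda^{-1}[P,\Lambda]$. As in [KS],
$$(I+A)S=P^*,\qquad S(I-A)=P. \tag{4.1}$$
In this section take $\mu=\lambda$.

### Sufficiency

Calderón–Zygmund operators are bounded on $L^p(u)$, and they satisfy Bloom's inequality [DGK]. By Theorem A this applies to $P$:
$$\|[b,P]\|_{L^p(u)\to L^p(v)}\lesssim\|b\|_{\mathrm{BMO}_\nu}.$$
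(To apply versions stated for spaces of infinite measure, let $P$ act fibrewise on $X\times\mathbb Z$.)

Approximate $\Lambda$ uniformly by Lipschitz functions and use the remark after Lemma 2.2. This writes $A=A_0+A_1$, where $\|A_0\|_{L^p(u)}$ is as small as we like and $A_1$ has bounded kernel. In particular, $S-P=SA$ is compact on $L^2$.

For bounded $f$, (L4) shows that $Sf\in L^p(u)$. Then (4.1) gives
$$\|Sf\|_{L^p(u)}\le C\|f\|_{L^p(u)}+\tfrac12\|Sf\|_{L^p(u)}+C\|Sf\|_1.$$
Since $L^p(u)\subset L^q$ for some $q>1$, (L4) controls the last term. So $S$ is bounded on $L^p(u)$, and likewise on $L^p(v)$.

Now (2.3) with $C=P$ gives the upper bound in (1) for bounded $b$. For general $b$, compose it with the nearest-point projections onto the discs $\{|z|\le j\}$ and use Fatou's lemma.

For Lipschitz $b$, (2.3) shows that $[b,S]$ is compact on $L^p(u)$. Lipschitz functions are dense in VMO, so sufficiency in (3) follows.

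### Necessity

For continuous $\Lambda$ we have no pointwise control of the kernel of $S$. We therefore adapt the median method of [LOR] so that it needs only an $L^2$ approximation. Put
$$\operatorname{osc}(B)=\inf\big\{t\ge0:\ \omega(\{x\in B:|b(x)-c|>t\})\le\gamma\,\omega(B)\text{ for some }c\in\mathbb C\big\}.$$
This is finite for every measurable $b$.

We use Lerner's local oscillation formula in the form given in [Hy]; see [AV] for spaces of homogeneous type. Applied to $\operatorname{Re}b$ and $\operatorname{Im}b$ on a dyadic cube containing $B$, it gives the following for a fixed small $\gamma\in(0,1/2)$. For each ball $B$ of radius $r$ there are a constant $c$, balls $B_i\subset CB$ of radii $O(r)$, and disjoint sets $E_i\subset B_i$ with $\omega(E_i)\gtrsim\omega(B_i)$, such that
$$|b-c|\lesssim\sum_i\operatorname{osc}(B_i)1_{B_i}\quad\text{a.e. on }B. \tag{4.2}$$

Fix a small $\eta>0$. Choose $L$ large and then $r_0$ small. Let $B$ have radius $r<r_0$. By connectedness there is a ball $B'$ of radius $r$ whose centre is at distance $Lr$ from that of $B$. Theorem A, the continuity of $\Lambda$, and (2.2) for $S-P$ give
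$$1_{B'}S(1_Bf)=\kappa1_{B'}\int_Bf\,d\omega+\mathcal Rf, \tag{4.3}$$
where $|\kappa|\approx(Lr)^{-Q}$ and $\|\mathcal R\|_{2\to2}\le\eta|\kappa|r^Q$. The same holds with $B$ and $B'$ interchanged.

Let $B^*=(L+1)B$. Let $\mathcal N(B)$ be the norm of $1_{B^*}[b,S]:L^p(u)\to L^p(v)$, and put
$$Y(B)=\mathcal N(B)\,\langle u\rangle_{B^*}^{1/p}\langle v^{1-p'}\rangle_{B^*}^{1/p'}.$$

Take $t>\operatorname{osc}(B)$. There is a set $E\subset B$ with $\omega(E)\ge\omega(B)/2$ on which $|b-b_E|\le2t$. Since $(b-b_E)1_E$ has mean zero, (4.3) gives, on $B'$,
$$[b,S]1_E=(b-b_E)\big(\kappa\,\omega(E)+\mathcal R1_E\big)-\mathcal R\big((b-b_E)1_E\big).$$
Hölder's inequality gives $\langle|[b,S]1_E|\rangle_{B'}\lesssim_LY(B)$. By Chebyshev's inequality, outside a subset of $B'$ of measure at most $\gamma\,\omega(B')$ we have
$$|\mathcal R1_E|\le C\eta|\kappa|r^Q,\qquad|\mathcal R((b-b_E)1_E)|\le C\eta|\kappa|r^Qt,\qquad|[b,S]1_E|\le C_LY(B).$$
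Here $C$ is independent of $\eta$ and $L$. For small $\eta$ it follows that
$$\operatorname{osc}(B')\le\tfrac12\operatorname{osc}(B)+C'Y(B).$$
Interchanging the balls gives $\operatorname{osc}(B)\le\frac12\operatorname{osc}(B')+C'Y(B)$. Both oscillations are finite, so
$$\operatorname{osc}(B)\lesssim Y(B). \tag{4.4}$$

If $u=v$, then $Y(B)\lesssim[u]_{A_p}^{1/p}\mathcal N(B)$. Integrating (4.2) gives the bound in (2) on small balls. If $[b,S]$ is compact, then $\mathcal N(B)\to0$ uniformly with the radius, by (2.2). Hence $b\in\mathrm{VMO}$.

For general $u,v$, Hölder's inequality gives $\langle\nu^{-1}\rangle\le\langle v\rangle^{1/p}\langle u^{1-p'}\rangle^{1/p'}$. The $A_p$ conditions and Cauchy–Schwarz then give
$$\langle u\rangle_{B_i^*}^{1/p}\langle v^{1-p'}\rangle_{B_i^*}^{1/p'}\lesssim\langle\nu^{-1}\rangle_{B_i^*}^{-1}\lesssim\frac{\nu(E_i)}{\omega(B_i)}.$$
By (4.2), (4.4) and the doubling property of $\nu\in A_2$, we get $\int_B|b-c|\lesssim\|[b,S]\|\,\nu(B)$ on small balls.

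Finally, $X$ is connected and is covered by finitely many balls of a fixed small radius. Comparing averages on overlapping balls gives the corresponding bounds for $\int_X|b-b_X|$. This handles large balls in both (1) and (2). ∎

## 5. The upper bounds in Theorem C

For an operator $U$ and a fixed large $\alpha\geq 3$, put
$$\mathcal M_Uf(x)=\sup_{B\ni x}\|U(f1_{X\setminus\alpha B})\|_{L^\infty(B)}.$$
We use Lerner's sparse domination principle in the version of [Lo, Theorem 1.1 and Corollary 1.2]: if $U$ is linear, and $U$ and $\mathcal M_U$ are of weak type $(1,1)$, then $\|U\|_{L^p(u)}\lesssim[u]_{A_p}^{m_p}$.

The hypotheses hold for $P$, by Theorem A and Cotlar's inequality. We now verify them for $S$.

Choose a Dini modulus with $|\Lambda(x)-\Lambda(y)|\le\theta(d(x,y))$ and $\theta(t)\ge t^{1/4}$. With respect to $\omega$, the kernels of $P$ and $P^*$ are
$$P(x,y)=K_\mu(x,y)/\Lambda(y),\qquad P^*(x,y)=K_\mu(x,y)/\Lambda(x).$$
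Both are Calderón–Zygmund kernels with modulus $\theta$. By Lemma 2.2, $A$ is an integral operator with kernel $O(\theta(d)d^{-Q})$.

### Step 1: weak type

Since $A^*=-A$, the operators $I\pm A$ are invertible on $L^2$. Write $A=A_0+A_1$, where $A_0$ has norm at most $1/2$ on $L^1$ and $L^\infty$, and $A_1$ has bounded kernel.

If $w\in L^2$ and $(I+A)w=\phi\in L^\infty$, then $w=(I+A_0)^{-1}(\phi-A_1w)$. So $\|w\|_\infty\lesssim\|\phi\|_\infty$. Thus $(I+A)^{-1}$ is bounded on $L^\infty$, and by duality $(I-A)^{-1}$ is bounded on $L^1$. By (4.1),
$$Sf=PF,\qquad F=(I-A)^{-1}f,\qquad\|F\|_1\lesssim\|f\|_1. \tag{5.1}$$
Hence $S$ is of weak type $(1,1)$.

Call $\phi$ a *bump* for a ball $B$ of radius $R$ if it vanishes off $B$ and
$$|\phi|\le R^{-Q},\qquad|\phi(y)-\phi(y')|\le R^{-Q}\theta(d(y,y')/R).$$
We claim that bumps satisfy
$$\|P^*\phi\|_\infty+\|S\phi\|_\infty\lesssim R^{-Q}. \tag{5.2}$$
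It suffices to treat $R\lesssim1$. On $2B$, the function $P1_{4B}=1-P1_{X\setminus4B}$ has bounded oscillation and bounded $L^2$ average, so it is bounded. Therefore $P\phi=\phi P1_{4B}-[\phi,P]1_{4B}$ is $O(R^{-Q})$ on $2B$, by Lemma 2.2. Off $2B$ use the size estimate. Apply this to $\Lambda\phi$ to bound $P^*\phi$, and then use $S=(I+A)^{-1}P^*$.

### Step 2: a local estimate

**Lemma 5.1.** *Let $B_0=B(x_0,r_0)$, let $f\in L^2$ vanish on $3B_0$, and let $h=Sf$. Then $\|h\|_{L^\infty(B_0)}\lesssim\mathcal E$, where*
$$\mathcal E=\sup_{R\ge r_0}\Big(R^{-Q}\int_{B(x_0,R)}|f|+\sup_{\phi\text{ a bump for }B(x_0,R)}|\langle h,\phi\rangle|\Big).$$

*Proof.* We may assume $r_0\le\operatorname{diam}X$. The quantity $\mathcal E$ is a continuous seminorm of $f\in L^2$. So it suffices to treat Lipschitz $f$ vanishing on $2B_0$. Then $h$ is bounded, by (5.2). Put
$$\ell(x)=2-d(x,x_0)/r_0,\qquad\mathfrak m=\|\ell^{Q+1}h\|_{L^\infty(2B_0)}<\infty.$$

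Fix $z\in2B_0$, and let $B=B(z,r)$ with $r=c\,r_0\ell(z)$ and $c$ small. Then $4B\subset2B_0$, and $\ell\approx\ell(z)$ on $4B$. Let $G=r^{Q+2}\Phi_{z,r^2}$ and $\Delta=r+d(y,z)$. By Lemma 2.1 and (3.2), we have $|G|\approx1$ on $3B$, and for $d(y,y')\le\Delta/2$,
$$|G(y)|\lesssim(r/\Delta)^{Q+2},\qquad|G(y)-G(y')|\lesssim(r/\Delta)^{Q+2}\,d(y,y')/\Delta. \tag{5.3}$$

Multiplication by $G$ preserves $H^2$. Hence $P(Gh)=Gh$ and $P^*(\overline G(h-f))=0$. Let $\zeta$ be a real Lipschitz function equal to $1$ on $B$ and vanishing off $2B$, and put $\psi=\zeta/G$. On $B$,
$$h-\bar\psi P^*(\overline Gf)=[\psi,P](Gh)-[\bar\psi,P^*](\overline Gh)-A(\zeta h).$$
By Lemma 2.2, for almost every $x\in B$ this reads
$$h(x)=\frac{P^*(\overline Gf)(x)}{\overline{G(x)}}+\int Z(x,y)h(y)\,d\omega(y), \tag{5.4}$$
where
$$Z(x,y)=P(x,y)\frac{G(y)}{G(x)}-P^*(x,y)\frac{\overline{G(y)}}{\overline{G(x)}}.$$
Since $f=0$ on $4B$, (5.3) bounds the first term of (5.4) by $C(r_0/r)^Q\mathcal E$. For $d=d(x,y)\le r$ we have $|Z(x,y)|\lesssim\theta(d/r)d^{-Q}$.

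Fix a small $\delta$. Take a dyadic Lipschitz partition of unity $1=\sum_{j\ge0}\eta_j(y)$. Here $\eta_0$ is supported where $d(x,y)\le2\delta r$, and for $j\ge1$, $\eta_j$ is supported where $2^{j-1}\delta r\le d(x,y)\le2^{j+1}\delta r$.

The term $j=0$ contributes at most $C\ell(z)^{-Q-1}\mathfrak m\int_0^{4\delta}\theta(t)\,dt/t$ to the integral in (5.4). For $j\ge1$, the kernel estimates, (5.3) and the concavity of $\theta$ show that $Z(x,\cdot)\eta_j$ is $C_\delta2^{-j}(r_0/r)^{Q+1}$ times a bump for $B(x_0,2^{j+2}r_0)$. Summing in $j$, and covering $2B_0$ by countably many such balls $B$, we obtain
$$\mathfrak m\le C\,\mathfrak m\int_0^{4\delta}\theta(t)\frac{dt}t+C_\delta\mathcal E.$$
Choose $\delta$ small and absorb the first term. Since $\ell\ge1$ on $B_0$, the lemma follows. ∎

### Step 3: the weighted bound for $S$

Let $f\in L^2$ and $x\in B_0$. Let $\phi$ be a bump for $B'=B(x_0,R)$ with $R\ge r_0$. By (5.1),
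$$\langle S(f1_{X\setminus\alpha B_0}),\phi\rangle=\langle P(F1_{X\setminus\alpha B'}),\phi\rangle+\langle F1_{\alpha B'},P^*\phi\rangle-\langle f1_{\alpha B_0},S\phi\rangle.$$
Lemma 5.1 and (5.2) therefore give
$$\mathcal M_Sf\lesssim\mathcal M_PF+MF+Mf.$$
So $\mathcal M_S$ is of weak type $(1,1)$, first on $L^2$ and then on $L^1$ by approximation and Fatou's lemma. Hence $\|S\|_{L^p(u)}\lesssim[u]_{A_p}^{m_p}$.

### Step 4: the commutator

We use the conjugation method of [CRW] and [CPP]. By linearity and truncation we may take $b$ real and bounded.

The $A_\infty$ constants of $u$ and $u^{1-p'}$ are $O([u]_{A_p}^{m_p})$. By [HPR], both weights satisfy $\langle w^q\rangle_B^{1/q}\lesssim\langle w\rangle_{2B}$ with $q=1+c[u]_{A_p}^{-m_p}$. Hölder's inequality and the John–Nirenberg inequality give
$$[ue^{p\operatorname{Re}(z)b}]_{A_p}\lesssim[u]_{A_p}\qquad\text{for }|z|\le\varepsilon:=c'[u]_{A_p}^{-m_p}\|b\|_*^{-1}.$$
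Thus $\|e^{zb}Se^{-zb}\|_{L^p(u)}\lesssim[u]_{A_p}^{m_p}$ on that disc. Cauchy's estimate for the derivative at $z=0$ gives
$$\|[b,S]\|_{L^p(u)}\lesssim\varepsilon^{-1}[u]_{A_p}^{m_p}\lesssim[u]_{A_p}^{2m_p}\|b\|_*.\qquad∎$$

## 6. Sharpness and counterexamples

Let $D$ be the unit ball. Put $\mathbf e=(1,0,\dots,0)$ and $\xi(y)=|1-y_1|\approx d(y,\mathbf e)^2$. The image of $\sigma$ under $y\mapsto y_1$ is $c(1-|z|^2)^{n-2}$ times area measure on the disc. The power weights $u_N=\xi^{-n+1/N}$ satisfy
$$[u_N]_{A_p}\le[u_N]_{A_1}\lesssim N,\qquad u_N(\{\xi<\delta\})\approx N\delta^{1/N}\quad(0<\delta\le2). \tag{6.1}$$

### Sharpness in Theorem C

The kernel of $S_\sigma$ is $c(1-x\cdot\bar y)^{-n}$. Let $b=\log(1/\xi)\in\mathrm{BMO}$ and
$$E=\{y:\ |\arg(1-y_1)|<1/n,\ \xi(y)>e^{-N}\}.$$
Then $\int_E\xi^{-n}\,d\sigma\approx N$.

If $y\in E$ and $\xi(x)<e^{-2N}$, then $1-x\cdot\bar y=(1-\bar y_1)(1+O(e^{-N/2}))$ and $b(x)-b(y)\ge N$. Taking real parts gives $|S_\sigma1_E(x)|\gtrsim N$ and $|[b,S_\sigma]1_E(x)|\gtrsim N^2$ for such $x$.

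By (6.1), $u_N(\{\xi<e^{-2N}\})\approx u_N(X)$. So the two operator norms on $L^p(u_N)$ are at least $cN$ and $cN^2$. This proves sharpness for $p\ge2$. For $p<2$, use duality and $[u_N^{1-p}]_{A_p}=[u_N]_{A_{p'}}^{p-1}\lesssim N^{p-1}$. ∎

### An explicit weighted projection

The next example is an analogue of the pathological solutions of elliptic equations with continuous coefficients in [JMV].

**Proposition 6.1.** *For every modulus $\theta$ there are a density $\Lambda=\Lambda(y_1)>0$ with Euclidean modulus of continuity $O(\theta)$, a number $a<1$, and a bounded function $f=f(y_1)$ supported in $\{|y_1|\le a\}$, such that*
$$|S_{\Lambda\sigma}f(y)|\approx\exp\int_{\xi(y)}^1\theta(s)\frac{ds}s.$$

*Proof.* Let $k(\zeta)=(1+2\zeta)/(1+\zeta)^2$. For $\operatorname{Re}\zeta\ge0$,
$$|k(\zeta)-1_{\{|\zeta|<1\}}|+|\zeta k'(\zeta)|+|\zeta^2k''(\zeta)|\lesssim\min\{|\zeta|^2,|\zeta|^{-1}\}.$$
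For $|z|\le1$, $z\neq1$, put $\delta=|1-z|$, $\varrho=1-|z|^2$, and
$$\Theta(z)=\int_0^1k\Big(\frac{1-z}s\Big)\theta(s)\frac{ds}s,\qquad h=e^{\Theta}.$$
Since $\theta(s)\le\theta(\delta)\max\{1,s/\delta\}$,
$$\Theta(z)=\int_\delta^1\theta(s)\frac{ds}s+O(1),\qquad\delta|\Theta'|+\delta^2|\Theta''|\lesssim\theta(\delta).$$
As $\theta(0+)=0$, we have $1\lesssim|h|\lesssim\delta^{-1/4}$. So $h(y_1)\in H^2$.

Because $\varrho\le2\delta$, the function $\varrho\Theta'$ is $O(\theta(\delta))$ and its gradient is $O(\theta(\delta)/\delta)$. Hence it extends to the closed disc with modulus $O(\theta)$, and it vanishes on the circle.

Put $U=\varrho^n|h|^2$. Direct differentiation gives $\partial_z\partial_{\bar z}U=W\varrho^{n-2}|h|^2$, where
$$W=n(n-1)|z|^2-n\varrho-2n\operatorname{Re}(z\varrho\Theta')+|\varrho\Theta'|^2.$$
The function $W$ is real, has modulus $O(\theta)$, and equals $n(n-1)\ge2$ on the circle. (We may assume $\theta\not\equiv0$.) Set $\Lambda=\max\{W,1\}$. Then $\Lambda=W$ on some annulus $a_0\le|z|\le1$.

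Choose $a\in(a_0,1)$ and a smooth function $\eta$ with $\eta=0$ for $|z|\le a_0$ and $\eta=1$ for $|z|\ge a$. Define
$$w=\frac{\partial_z\partial_{\bar z}(\eta U)}{\varrho^{n-2}\Lambda\,\bar h},\qquad f=h-w.$$
Then $w=h$ for $|z|\ge a$. So $f$ is bounded and supported in $|z|\le a$.

It remains to show that $w(y_1)\perp H^2$ in $L^2(\Lambda\sigma)$. By rotation invariance, $w$ is orthogonal to every monomial involving $y_2,\dots,y_n$. For a polynomial $q(z)$, the function $\overline{q/h}$ is antiholomorphic. Therefore
$$\int w\,\bar q\,\Lambda\,d\sigma=c\lim_{R\to1}\int_{|z|<R}\partial_z\big(\overline{q/h}\;\partial_{\bar z}(\eta U)\big)\,d\mathrm{Area}.$$
This limit is zero by Stokes' theorem, since the boundary integrand is $O(\varrho^{n-1}|h|)=O(\varrho^{3/4})$. Hence $S_{\Lambda\sigma}f=h$. ∎

### Proof of Theorem D

Write $S=S_{\Lambda\sigma}$. Take a smooth $b$ equal to $1$ near $\mathbf e$ and to $0$ on $\{|y_1|\le a\}$. Then $[b,S]f=bh$, and $\|f\|_{L^p(u_N)}\lesssim1$ uniformly in $N$. By (6.1), for all $N$ and all small $\delta$,
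$$\|[b,S]\|_{L^p(u_N)}\gtrsim\delta^{1/N}\exp\int_\delta^1\theta(s)\frac{ds}s. \tag{6.2}$$

(1) Choose $\delta_N\downarrow0$ with $\delta_N^{-1/N}\ge N\Psi(N^2)$. Put $\theta(t)=\inf_N(2/N+2t/\delta_N)$. This is a modulus, and $\theta(\delta_N)\ge2/N$. At $\delta=\delta_N$, the right side of (6.2) is at least $\delta_N^{-1/N}\ge N\Psi(N^2)$. Since $[u_N]_{A_p}\le N^2$ for large $N$, (1) follows.

(2) For $\Psi(t)=t^m$, take $\theta(s)=(m+1)/\log(e^2/s)$ on $(0,1]$, extended as a constant for $s>1$. With $\delta=e^{-N}$, the right side of (6.2) is at least $cN^{m+1}$.

(3) Suppose $S$ is of weak type $(1,1)$. If $\phi\in L^2$ depends only on $y_1$, then $S\phi$ is a holomorphic function of $y_1$, by rotation invariance. Subharmonicity of $|S\phi|^{1/2}$ and Kolmogorov's inequality give
$$\sup_{|y_1|\le a}|S\phi|\lesssim\|S\phi\|_{L^{1/2}}\lesssim\|\phi\|_1.$$
Hence $|\langle\phi,h\rangle|=|\langle S\phi,f\rangle|\lesssim\|\phi\|_1$, so $h$ is bounded. By Proposition 6.1, $\theta$ must then be Dini. ∎
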